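\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\rr}{{\mathbb R}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Real Forms as Signed Sums of Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11E76, 11P05, 14N07, 14P10}

\begin{abstract}
We show that every real form of degree $kd$ in $n$ variables is a sum of
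$k^{n-1}$ terms $\pm f^k$, with $f$ a real form of degree $d$. This halves
the previous bound and is best possible for large $d$. For even $k$, we also
count the positive and negative terms.
\end{abstract}
\maketitle

\section{Introduction and Overview}

Write $F_{n,d}$ for the vector space of real forms of degree $d$ in $n$
variables, and fix $n,k \ge 2$. A {\it representation} of $p \in F_{n,kd}$ is
an identity
\begin{equation}\label{E:rep}
p = \sum_{j=1}^a f_j^k - \sum_{j=1}^b g_j^k, \qquad f_j, g_j \in F_{n,d},
\end{equation}
in which some of the summands may be zero. Its {\it length} is $a+b$, and,
borrowing a term from \cite{R}, its {\it badge} is $(a,b)$. The badge is of
interest only for even $k$, and we then write $k=2s$. The {\it signed Waring
number} $w_k(n,kd)$ of Kowalczyk and Vill \cite{KV} is the least $r$ such that
every form in $F_{n,kd}$ has a representation of length $r$.

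The minus signs matter: for even $k \ge 4$, no bound independent of $d$ holds
for sums of $k$-th powers, even of binary forms \cite{K}. The field matters
too. If $\zeta$ is a primitive cube root of unity, then
\begin{equation*}
\begin{gathered}
18x^2y^2 = (x+y)^4 + \zeta(x+\zeta y)^4 + \zeta^2(x+\zeta^2y)^4, \\
12x^2y^2 = (x+y)^4 + (x-y)^4 - 2x^4 - 2y^4,
\end{gathered}
\end{equation*}
and the second identity cannot be shortened over $\rr$ (Theorem
\ref{T:sylv}).

Fr\"oberg, Ottaviani and Shapiro \cite{FOS} proved that a general complex form
of degree $kd$ is a sum of $k^{n-1}$ $k$-th powers. Together with a theorem of
Blekherman and Teitler \cite{BT}, this gives $w_k(n,kd) \le 2k^{n-1}$; see
\cite[\S 2.1]{KV}. For large $d$, counting constants gives
$w_k(n,kd) \ge k^{n-1}$, and this factor of two has remained. Over $\cc$ it was
recently removed by Brosch and Shapiro \cite{BS}, who thereby also proved the
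upper bound in Shapiro's conjecture on binary forms
\cite[Conj.~1.4]{LORS}. When $k=2$ and $n \ge 4$, their construction can be
carried out over $\rr$. For $k \ge 3$, however, it uses $k$-th roots of unity
if $n \ge 3$, and the surjectivity of a finite complex map if $n=2$. Taking
real parts is of no help, since the single form $\mathrm{Re}\,(x+iy)^k$ already
requires $k$ real powers.

Our purpose is to prove that
\begin{equation}\label{E:main}
w_k(n,kd) \le k^{n-1} \qquad \text{for all } n,k \ge 2 \text{ and } d \ge 1,
\end{equation}
with equality once $d \ge \binom n2 (k-1)k^{n-2}$. For $n=2$ this is the real
version of Shapiro's upper bound, which was known when $d=1$ \cite{CO} and is
elementary when $k=2$. We do not claim that \eqref{E:main} is sharp for small
$d$.

Here is an outline. Section two collects the tools. The main one (Lemma
\ref{L:split}) allows the summands of \eqref{E:rep} to collide; they are
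replaced by a single form with coefficients in a real algebra, and the badge
becomes the signature of a quadratic form. In section three, we prove
\eqref{E:main} for $n \ge 3$, $(n,k) \neq (3,2)$ (Theorem \ref{T:many}). For
even $k$, one badge then serves for all forms: half of the signs are positive
and half are negative. Section four treats binary forms (Theorem
\ref{T:binary}); every indefinite binary form of degree $2sd$ has a
representation with badge $(s,s)$. In section five, we show that every real
ternary form of even degree is a signed sum of four squares (Theorem
\ref{T:four}), and we assemble the main result (Corollary \ref{C:main}).
Section six lists some questions.

Three ideas are taken from \cite{BS}: to look for a representation of zero at
which the derivative is onto; to find it by degenerating with quadratic
weights on the exponents; and, for ternary forms, to multiply $2 \times 2$
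matrices whose determinants are binary forms. The real substitute for the
roots of unity, the proof that the derivative is onto, the treatment of binary
forms, and the handling of non-real roots in section five are new.

\section{Tools from the literature}

We begin with a consequence of Sylvester's rule of signs \cite{S}, in the form
given by Reznick. He states it for pairwise non-proportional summands, but
combining proportional summands never increases $a$ or $b$.

\begin{theorem}[{\cite[Cor.~2.6]{R}}]\label{T:sylv}
Let $p \in F_{2,2s}$ be a product of real linear forms which are not all
proportional. If $p$ has a representation by $2s$-th powers of linear forms
with badge $(a,b)$, then $a \ge s$ and $b \ge s$.
\end{theorem}

Next, for $0 \le i,j \le m$, fix a $j$-element subset $R'$ of an $m$-element
set, and sum over the $i$-element subsets $R$ to define
\begin{equation}\label{E:K}
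K^m_{i,j}(\theta) = \sum_{R} \theta^{|R \cap R'|}
= \sum_l \binom jl \binom{m-j}{i-l}\theta^l.
\end{equation}
Passing to complements shows that
\begin{equation}\label{E:comp}
K^m_{i,j}(\theta) = \theta^{\,i+j-m}K^m_{m-i,m-j}(\theta).
\end{equation}
If $i+j \le m$, then $K^m_{i,j}(\theta)$ is a positive multiple of
${}_2F_1(-i,-j;m-i-j+1;\theta)$. If $i+j=m$ and $i \ge j$, then
$K^m_{i,j}(-t) = (1+t)^jP_j^{(0,i-j)}(\frac{1-t}{1+t})$, where $P_j^{(0,i-j)}$
is a Jacobi polynomial. The hypergeometric equation and the location of the
zeros of Jacobi polynomials thus give the following.

\begin{theorem}[{\cite[\S\S 3.3, 4.21, 4.3]{Sz}}]\label{T:jacobi}
If $i+j \le m$, then $y(t) = K^m_{i,j}(-t)$ satisfies $y(0)>0$ and
\begin{equation*}
t(1+t)y'' + \bigl(m-i-j+1-(i+j-1)t\bigr)y' + ij\,y = 0.
\end{equation*}
If $i+j=m$ and $i \ge j$, then $y$ has degree $j$ and all of its zeros are real
and positive.
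\end{theorem}

We shall often use the fact that, for coprime $f \in F_{2,i}$ and
$g \in F_{2,j}$,
\begin{equation}\label{E:coprime}
fF_{2,j} + gF_{2,i} = F_{2,i+j}.
\end{equation}
(The two summands meet in the line spanned by $fg$; now count dimensions.) We
also use the implicit function theorem in the following form. If the maps
$\Phi_t$ depend smoothly on parameters $t$, and the derivative of $\Phi_0$ at
$f$ is onto, then for every small $t$ there exists $f'$ at which the derivative
of $\Phi_t$ is onto and $\Phi_t(f') = \Phi_0(f)$.

The last tool is a real version of a familiar device, the replacement of a set
of points by a smoothable scheme; see \cite{IK}. A {\it split algebra} is a
tensor product $A$ of finitely many algebras $\rr[z]/(h)$, where each $h$ is
monic and has only real roots, possibly repeated. A {\it trace} is a linear map
$\tau: A \to \rr$ for which the quadratic form $\om \mapsto \tau(\om^2)$ is
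nondegenerate, and the {\it signature} of $\tau$ is the signature of that form.
If $f \in A \otimes F_{n,d}$, then $\tau(f^k) \in F_{n,kd}$, where $\tau$ is
applied to each coefficient. We call $f$ {\it regular} if the derivative of
$f \mapsto \tau(f^k)$ is onto at $f$; that is, if
\begin{equation*}
\{\tau(f^{k-1}g) : g \in A \otimes F_{n,d}\} = F_{n,kd}.
\end{equation*}

\begin{lemma}\label{L:split}
Let $\tau$ be a trace of signature $(a,b)$ on a split algebra $A$, and suppose
$f \in A \otimes F_{n,d}$ is regular.
\begin{enumerate}
\item The form $\tau(f^k)$ has a representation with badge $(a,b)$.
\item If $\tau(f^k) = 0$, then every $p \in F_{n,kd}$ has a representation with
badge $(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A = \rr[z_1,\dots,z_l]/(h_1(z_1),\dots,h_l(z_l))$ and use the monomials
of degree less than $\deg h_j$ in each $z_j$ as a basis. Move each $h_j$
slightly so that its roots become real and distinct, leaving the values of
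$\tau$ on the basis alone. The multiplication table depends polynomially on the
$h_j$'s. Hence $\tau$ keeps its signature, and the given form $\tau(f^k)$ is
still the value at some regular element $f'$.

The new algebra is $\rr^{a+b}$. In these coordinates,
$\tau(\om^2) = \sum \la_i\om_i^2$ and $\tau(f'^{\,k}) = \sum \la_if_i^k$ with
$f_i \in F_{n,d}$. By Sylvester's Law of Inertia, $a$ of the $\la_i$'s are
positive and $b$ are negative, which proves (1). In (2), the sums
$\sum \la_ig_i^k$ cover a neighborhood of $0$, and they are closed under
multiplication by positive constants.
\end{proof}

\section{Three or more variables}

We shall apply Lemma \ref{L:split}(2) to a tensor product of $n-1$ algebras of
dimension $k$. Each factor carries a sequence which does the work of the powers
of a $k$-th root of unity.

\begin{lemma}\label{L:chain}
Suppose $1 \le q \le k-1$, or $(k,q) = (2,0)$. There exist a split algebra $A$
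of dimension $k$, a trace $\tau$ and elements $c_0,c_1,\dots$ of $A$ such that,
for every $u \ge 0$:
\begin{enumerate}
\item The elements $c_u^{k-1-r}c_{u+1}^r$, $0 \le r \le k-1$, are a basis of
$A$.
\item If $0 \le r \le k-1$ and $r \neq q$, then
$\tau(c_u^{k-r}c_{u+1}^r) = 0$.
\end{enumerate}
If $k = 2s$ and $q \ge 1$, then $\tau$ has signature $(s,s)$.
\end{lemma}

\begin{proof}
In all cases, $A = \rr[z]/(h)$ and $\tau$ is the coefficient of $z^q$ with
respect to the basis $1,z,\dots,z^{k-1}$. For $k=2$, take $h = z^2-1$ and
$c_u = z^u$; the assertions are immediate. For $k \ge 3$, take
\begin{equation*}
h(z) = (z-\al)^{k-1}(z-\be), \qquad \al = k-q, \quad \be = -q.
\end{equation*}
Since $q\binom{k-1}q = (k-q)\binom{k-1}{q-1}$, the coefficient of $z^q$ in $h$
is zero. Therefore
\begin{equation}\label{E:mom}
\tau(z^q) = 1, \qquad \tau(z^r) = 0 \quad (0 \le r \le k,\ r \neq q).
\end{equation}

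If $\tau$ were not a trace, it would vanish on a nonzero ideal, and so on some
$g = \sum g_rz^r = h/(z-\ga)$ with $\ga \in \{\al,\be\}$. Then $g_q = 0$, and
comparing coefficients of $z^q$ in $h = (z-\ga)g$ gives $g_{q-1} = 0$. But $g$
has only real roots and $g(0) \neq 0$, so Descartes' rule forbids two
consecutive zero coefficients.

We now construct an automorphism $\si$ of $A$ for which
\begin{equation}\label{E:auto}
\tau(z^k\si(\om)) = \be^k\tau(\om), \qquad \om \in A.
\end{equation}
Identify $A$ with $\rr \times \rr[\ep]/(\ep^{k-1})$, so that
$z = (\be,\al+\ep)$, and let $\tau'(\om) = \be^{-k}\tau(z^k\om)$. Then $\tau$
and $\tau'$ agree at $(1,0)$. They both vanish at $(1,1)$ by \eqref{E:mom}, so
they agree at $(0,1)$. Further,
$\tau'(\ep^{k-2}) = (\al/\be)^k\tau(\ep^{k-2})$, and this is nonzero because
$\ep^{k-2}$ spans an ideal. Let $\si$ fix $(1,0)$ and $(0,1)$, and put
$\si(\ep) = b_1\ep + \dots + b_{k-2}\ep^{k-2}$. We must solve
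\begin{equation*}
\tau'(\si(\ep)^j) = \tau(\ep^j), \qquad j = k-2,k-3,\dots,1.
\end{equation*}
The first equation is $b_1^{k-2} = (\be/\al)^k$, and it has a nonzero real
solution whether $k$ is even or odd. Each later equation involves only
$b_1,\dots,b_{k-1-j}$, and is linear in the last of these, with coefficient
$jb_1^{j-1}\tau'(\ep^{k-2}) \neq 0$. Thus $\si$ exists.

Let $c_0 = 1$ and $c_{u+1} = z\si(c_u)$. For $u=0$, (1) is clear and (2) is
part of \eqref{E:mom}. Since $z$ is a unit and
\begin{equation*}
c_{u+1}^ic_{u+2}^j = z^{i+j}\si(c_u^ic_{u+1}^j),
\end{equation*}
both follow for all $u$ by induction, using \eqref{E:auto}.

Finally, let $f = x+zy \in A \otimes F_{2,1}$. As $\om$ runs over $A$,
$\tau(f^{k-1}\om)$ runs over $F_{2,k-1}$, so $f$ is regular. By \eqref{E:mom},
$\tau(f^k) = \binom kq x^{k-q}y^q$. If $k=2s$, then Lemma \ref{L:split}(1) and
Theorem \ref{T:sylv} force the signature to be $(s,s)$.
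\end{proof}

\begin{example}
For $k=3$ and $q=2$, we have $h = z^3-3z+2$ and $\si(\ep) = -8\ep$, and
\begin{equation*}
\tau(a,b+c\ep) = \tfrac 19(a-b+3c), \qquad
c_u = \Bigl((-2)^u,\ 1 + \tfrac{1-(-8)^u}9\,\ep\Bigr).
\end{equation*}
For instance, $9\tau(c_1^3) = -8-1+9 = 0$ and
$9\tau(c_1^2c_2) = 16-1-15 = 0$.
\end{example}

We also need a zero of one of the polynomials \eqref{E:K} which is not shared
by any polynomial of the level below.

\begin{lemma}\label{L:theta}
Let $k \ge 3$ and $q = \lfloor k/2 \rfloor + 1$. There exists $\theta < 0$ such
that $K^k_{q,k-q}(\theta) = 0$, but $K^{k-1}_{i,j}(\theta) \neq 0$ for all
$0 \le i,j \le k-1$.
\end{lemma}

\begin{proof}
Let $Y(t) = K^k_{q,k-q}(-t)$. By Theorem \ref{T:jacobi}, $Y$ has a least zero
$t_0 > 0$, and $Y > 0 > Y'$ on $(0,t_0)$. Take $\theta = -t_0$. By
\eqref{E:comp}, we need only consider $y(t) = K^{k-1}_{i,j}(-t)$ with
$i+j \le k-1$. In this case $\ga := k-i-j \ge 1$ and
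\begin{equation*}
q(k-q) \ge \tfrac{k^2}4 - 1 > \tfrac{(k-1)^2}4 \ge ij.
\end{equation*}
Let $W = y'Y - yY'$ and $\mu = t^\ga(1+t)^{1-k}$. The two differential
equations combine to give
\begin{equation*}
(\mu W)' = \frac{\mu y}{t(1+t)}
\Bigl(\bigl(q(k-q)-ij\bigr)Y - (\ga-1+\ga t)Y'\Bigr).
\end{equation*}
Suppose that $y$ has a first positive zero $t_1 \le t_0$. Then $\mu W$ vanishes
at $0$ and is strictly increasing on $(0,t_1)$, so $W(t_1) > 0$. On the other
hand, $W(t_1) = y'(t_1)Y(t_1) \le 0$, a contradiction.
\end{proof}

\begin{theorem}\label{T:many}
Suppose $n \ge 3$ and $(n,k) \neq (3,2)$. Then every $p \in F_{n,kd}$ has a
representation of length $k^{n-1}$. If $k$ is even, the badge may be taken to
be $(\frac 12k^{n-1},\frac 12k^{n-1})$.
\end{theorem}

\begin{proof}
Let $N = n-1$. If $k \ge 3$, take $q$ and $\theta$ from Lemma \ref{L:theta} and
set $(q_1,\dots,q_N) = (q,k-q,\dots,k-q)$. If $k=2$, then $N \ge 3$, and we set
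$(q_1,\dots,q_N) = (1,0,\dots,0,1)$ and $\theta = -1$. In either case,
\begin{equation}\label{E:data}
q_1 > q_2, \qquad K^k_{q_1,q_N}(\theta) = 0, \qquad
K^{k-1}_{i,j}(\theta) \neq 0 \ \text{ for all } i,j.
\end{equation}
Let $A_j$, $\tau_j$ and $c_{j,0},c_{j,1},\dots$ be given by Lemma \ref{L:chain}
for $q_j$, and put $A = \bigotimes A_j$ and $\tau = \bigotimes \tau_j$. Then
$\tau$ is a trace on a split algebra of dimension $k^N$. If $k=2s$, then
$\tau_1$ has signature $(s,s)$, so $\tau$ has signature
$(\frac 12k^N,\frac 12k^N)$. By Lemma \ref{L:split}(2), it is enough to find a
regular $f$ with $\tau(f^k) = 0$.

We index the monomials of degree $e$ by the partial sums of their exponents:
\begin{equation*}
\begin{gathered}
\De_e = \{m \in \mathbb Z^N : 0 \le m_1 \le \dots \le m_N \le e\}, \\
x^m = x_1^{m_1}x_2^{m_2-m_1}\cdots x_N^{m_N-m_{N-1}}x_n^{e-m_N}.
\end{gathered}
\end{equation*}
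Indices add when monomials are multiplied. Given $m \in \De_{kd}$, write
$m = ku+r$ with $0 \le r_j \le k-1$. Observe that $u \in \De_d$, that
$u_j = u_{j+1}$ implies $r_j \le r_{j+1}$, and that $u_j = d$ implies
$r_j = 0$. If $v^1,\dots,v^k \in \De_d$ have sum $m$, then by convexity
\begin{equation*}
\nu(v^1,\dots,v^k) := \sum_{j=1}^N\Bigl(\sum_{i=1}^k (v^i_j)^2
- (k-r_j)u_j^2 - r_j(u_j+1)^2\Bigr) \ge 0,
\end{equation*}
with equality precisely when every $v^i$ lies in $u+\{0,1\}^N$. Call such a
$k$-tuple {\it balanced}. For $f = \sum_{v \in \De_d} f_vx^v$, $f_v \in A$,
define
\begin{equation*}
\Phi_t(f) = \sum_{m \in \De_{kd}} x^m \sum_{v^1+\dots+v^k = m}
t^{\nu(v^1,\dots,v^k)}\,\tau(f_{v^1}\cdots f_{v^k}).
\end{equation*}
When $t \neq 0$, $\Phi_t$ differs from $f \mapsto \tau(f^k)$ only by a
rescaling of the coordinates in its source and target. By the implicit function
theorem, it therefore suffices to find a zero of $\Phi_0$ at which the
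derivative is onto. Only balanced tuples contribute to $\Phi_0$. We claim that
the required zero is given by
\begin{equation*}
f_v = \theta^{v_1v_N}\,c_{1,v_1} \otimes \dots \otimes c_{N,v_N}.
\end{equation*}

Fix $m = ku+r$. A balanced tuple with sum $m$ is described by the sets
$R_j = \{i : v^i_j = u_j+1\}$, which are subject only to the conditions
\begin{equation}\label{E:nest}
|R_j| = r_j, \qquad R_j \subseteq R_{j+1} \ \text{ whenever } u_j = u_{j+1}.
\end{equation}
For $l \in \{k-1,k\}$, let $W^l$ be the sum of $\theta^{|R_1 \cap R_N|}$ over
all systems \eqref{E:nest} of subsets of an $l$-element set. Such systems exist
because $r_j \le k-1$. If $u_1 = u_N$, then $R_1 \subseteq R_N$, and $W^l$ is a
positive multiple of $\theta^{r_1}$. If $u_1 < u_N$, choose $j$ with
$u_j < u_{j+1}$. Applying a permutation to $R_1,\dots,R_j$, but not to the
other sets, preserves \eqref{E:nest}. So for a given $R_N$, all choices of
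$R_1$ occur equally often, and $W^l$ is a positive multiple of
$K^l_{r_1,r_N}(\theta)$. By \eqref{E:data}, $W^{k-1} \neq 0$ in both cases.

For a balanced tuple,
$\sum_i v_1^iv_N^i = ku_1u_N + u_1r_N + u_Nr_1 + |R_1 \cap R_N|$. Hence the
coefficient of $x^m$ in $\Phi_0(f)$ is a power of $\theta$ times
\begin{equation*}
W^k \prod_{j=1}^N \tau_j\bigl(c_{j,u_j}^{k-r_j}c_{j,u_j+1}^{r_j}\bigr).
\end{equation*}
By Lemma \ref{L:chain}(2), the product vanishes unless $r = (q_1,\dots,q_N)$.
In that event $r_1 > r_2$, so $u_1 < u_2 \le u_N$, and $W^k = 0$ by
\eqref{E:data}. Thus $\Phi_0(f) = 0$.

In the derivative of $\Phi_0$ at $f$ in the direction $g = \sum g_vx^v$, the
coefficient of $x^m$ is $k\sum\tau(g_{v^1}f_{v^2}\cdots f_{v^k})$, summed over
the balanced tuples. Those with $v^1 = u$ correspond to systems \eqref{E:nest}
in $\{2,\dots,k\}$, and they contribute a nonzero multiple of
\begin{equation*}
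W^{k-1}\tau(g_ub_{u,r}), \qquad
b_{u,r} = \bigotimes_{j=1}^N c_{j,u_j}^{k-1-r_j}c_{j,u_j+1}^{r_j}.
\end{equation*}
The other tuples involve only those $g_v$ for which $\sum v_j > \sum u_j$. For
fixed $u$, the $b_{u,r}$'s are linearly independent by Lemma \ref{L:chain}(1).
Since $\tau$ is a trace, the numbers $\tau(g_ub_{u,r})$ may be prescribed at
will by a choice of $g_u$. Choosing the $g_u$'s in decreasing order of
$\sum u_j$, we can give every coefficient any value we please, and so the
derivative is onto.
\end{proof}

\section{Binary forms}

For binary forms we use Lemma \ref{L:split}(1), and the construction depends on
$p$. In the three lemmas of this section, $k \ge 3$ and $d \ge 1$. We say that
$(\phi,\chi,U)$ is a {\it good triple} if $\phi,\chi \in F_{2,d}$ and
$U \in F_{2,(k-2)d}$, if $\chi$ has $d$ distinct complex zeros and is coprime
to $\phi U$, and if, for even $k$, $U$ is positive at the real zeros of $\chi$.

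\begin{lemma}\label{L:good}
If $(\phi,\chi,U)$ is a good triple, then $\phi^k \pm \chi^2U$ has a
representation of length $k$. If $k=2s$, the badge may be taken to be $(s,s)$
for $\phi^k-\chi^2U$ and $(s+1,s-1)$ for $\phi^k+\chi^2U$.
\end{lemma}

\begin{proof}
Write $[\ep^i]$ for the coefficient of $\ep^i$. On the split algebra
$\rr \times \rr[\ep]/(\ep^{k-1})$, use the trace
$\tau(\om_0,\om_1) = \om_0 \pm [\ep^{k-2}]\om_1$. If $k=2s$, the quadratic form
$[\ep^{k-2}]\om_1^2$ has signature $(s,s-1)$, so $\tau$ has the stated
signature. Let
\begin{equation*}
f = (\phi,g), \qquad g = \chi + \psi_1\ep + \dots + \psi_{k-2}\ep^{k-2},
\qquad \psi_i \in F_{2,d}.
\end{equation*}
Then $\tau(f^k) = \phi^k \pm \chi^2U$, provided that
\begin{equation}\label{E:U}
U = \sum_{j=1}^{k-2}\binom kj\chi^{k-2-j}B_j, \qquad
B_j = [\ep^{k-2}](g-\chi)^j.
\end{equation}
Here $B_{k-2} = \psi_1^{k-2}$, and for $j < k-2$, $B_j$ is
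$j\psi_1^{j-1}\psi_{k-1-j}$ plus a polynomial in the earlier $\psi_i$'s.

If $k=3$, take $\psi_1 = U/3$. Otherwise, the sign condition allows us to
choose $(k-2)$-nd roots of $U/\binom k2$ at the zeros of $\chi$, compatibly
with conjugation. Let $\psi_1 \in F_{2,d}$ interpolate these $d$ values. Then
\eqref{E:U} holds modulo $\chi$, and $\psi_1$ is coprime to $\chi$. By
\eqref{E:coprime}, we may choose $\psi_2,\dots,\psi_{k-3}$ in turn so that
\eqref{E:U} holds modulo $\chi^2,\dots,\chi^{k-3}$. The remaining error lies in
$\chi^{k-3}F_{2,d}$, and it is removed by the choice of $B_1 = \psi_{k-2}$.

It remains to check that $f$ is regular. For $i \le k-2$, the form
$G_i = [\ep^i]g^{k-1}$ is $\chi^{k-1-i}$ times a form which is congruent to
$\binom{k-1}i\psi_1^i$ modulo $\chi$. By \eqref{E:coprime} and induction on
$i$,
\begin{equation*}
G_0F_{2,d} + \dots + G_iF_{2,d} = \chi^{k-1-i}F_{2,(i+1)d}.
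\end{equation*}
Thus the image of the derivative is
$\phi^{k-1}F_{2,d} + \chi F_{2,(k-1)d} = F_{2,kd}$, and Lemma \ref{L:split}(1)
applies.
\end{proof}

Our task is now to find $\phi$ so that $\phi^k-p$ has $d$ double zeros. The
identity
\begin{equation*}
(x+2y)^3 - 27xy^2 = (x-y)^2(x+8y)
\end{equation*}
is typical: a zero of $\phi$, suitably placed next to a zero of $p$, produces a
double zero of the difference. The next lemma does this at several places at
once. In it, we set $y=1$.

\begin{lemma}\label{L:comb}
Let $p$ be a real polynomial of degree $kd$. Let $\{x_j\}$ be a set of zeros of
$p$ which is closed under conjugation, with multiplicities $m_j < k$. Suppose
$e_j \in \{1,2\}$ and $\sum e_j = d$, where $e_j = 1$ if $x_j \notin \rr$. Put
$\phi_0 = \prod(x-x_j)^{e_j}$, and let $\kappa_j$ be the leading coefficient in
the Laurent expansion of $p/\phi_0^k$ at $x_j$. Suppose that each real $x_j$
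satisfies one of the following:
\begin{enumerate}
\item $e_j = 1$, and either $k-m_j$ is odd or $\kappa_j > 0$.
\item $e_j = 2$, $m_j \ge 2$ and $(-1)^{k-1}\kappa_j > 0$.
\end{enumerate}
Then $\eta p = \phi^k-\chi^2U$ for some $\eta > 0$ and some good triple
$(\phi,\chi,U)$.
\end{lemma}

\begin{proof}
We first solve a model problem at each $x_j$, and drop the subscript. We want a
monic polynomial $\pi$ of degree $e$, real if $x_j$ is real, for which
\begin{equation*}
\rho(z) = \frac{\pi(z)^k}{\kappa z^m}
\end{equation*}
has $e$ distinct points $w \neq 0$ with $\rho(w) = 1$, $\rho'(w) = 0$ and
$\rho''(w) \neq 0$.

If $e=1$, let $\pi(z) = z+\frac{k-m}mw$. Then
\begin{equation}\label{E:one}
\frac{\rho'(z)}{\rho(z)} = \frac{(k-m)(z-w)}{z\pi(z)}, \qquad
\rho(w) = \Bigl(\frac km\Bigr)^k\frac{w^{k-m}}\kappa.
\end{equation}
The equation $\rho(w)=1$ is solvable in $\cc$, and under (1) it is solvable in
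$\rr$. We make conjugate choices at conjugate zeros. Note that
$\rho''(w) = m(k-m)/(kw^2)$, which is positive when $w$ is real.

If $e=2$, let $w = |w|e^{i\vartheta}$ be non-real, and let
\begin{equation*}
\pi(z) = z^2 - \frac{2k-m}{k-m}(w+\bar w)z - M|w|^2, \qquad
M = \frac{2k-m}m > 1.
\end{equation*}
A calculation gives
\begin{equation*}
\begin{gathered}
\frac{\rho'(z)}{\rho(z)} = \frac{(2k-m)(z-w)(z-\bar w)}{z\pi(z)}, \\
\rho(w) = \frac{(-1)^k}\kappa\Bigl(\frac k{k-m}\Bigr)^k|w|^{2k-m}
\cdot(M+e^{2i\vartheta})^ke^{-im\vartheta}.
\end{gathered}
\end{equation*}
As $w$ makes a half turn through the upper half-plane, the factor
$M+e^{2i\vartheta}$ returns to its initial value without winding around $0$,
while $e^{-im\vartheta}$ makes $m \ge 2$ half turns. So their combination
$(M+e^{2i\vartheta})^ke^{-im\vartheta}$ is negative for some non-real $w$.
By (2), $\rho(w)$ is then positive, and we choose $|w|$ so that
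$\rho(w) = \rho(\bar w) = 1$.

We now put the models together. Let $L$ be a common multiple of the integers
$ke_j-m_j$. For a small parameter $t$, and monic $\pi_j$ close to the models,
set
\begin{equation*}
\eta = t^L, \qquad \de_j = t^{L/(ke_j-m_j)}, \qquad
\phi(x) = \prod_j \de_j^{e_j}\pi_j\Bigl(\frac{x-x_j}{\de_j}\Bigr).
\end{equation*}
The substitution $x = x_j+\de_jz$ gives
\begin{equation}\label{E:local}
\frac{\phi(x)^k}{\eta p(x)} = \frac{\pi_j(z)^k}{\kappa_jz^{m_j}}\,(1+O(t)).
\end{equation}
For $z$ near one of the points $w$, this is holomorphic in $z$, in $t$ and in
the coefficients of all the $\pi_j$'s, including at $t=0$. The $d$
nondegenerate critical points persist, and their critical values are
holomorphic functions of $t$ and of the $d$ free coefficients.

At $t=0$, a variation $\dot\pi_j$ changes the critical value at a point $w$
belonging to $x_j$ by $k\dot\pi_j(w)/\pi_j(w)$ to first order, and does not
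affect the other critical values. Since $\deg\dot\pi_j < e_j$ and there are
$e_j$ such points, the Jacobian is invertible. For each small $t$, there is
therefore a unique nearby choice of the $\pi_j$'s which makes all $d$ critical
values equal to $1$. Fix a small $t>0$. By uniqueness, the solution is
invariant under conjugation, so $\phi$ is real.

We have found $d$ distinct zeros of $G = \phi^k-\eta p$, each of multiplicity
exactly two, at which $\phi \neq 0$. They are closed under conjugation; let
$\chi$ be the monic polynomial with these zeros, and write $G = \chi^2U$. A
real zero of $\chi$ can only come from \eqref{E:one} with $x_j$ real. At such a
zero, $2\chi'^{\,2}U = G'' = \phi^k\cdot(\phi^k/\eta p)''$, and the last factor
is positive by \eqref{E:local}, because $\rho''(w)>0$. Hence $U>0$ there if $k$
is even.
\end{proof}

If $d$ is odd and $p$ has no real zero, there is no suitable set $\{x_j\}$. We
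then use an extremal polynomial of the kind studied by Karlin \cite{Ka}.

\begin{lemma}\label{L:snake}
If $k$ is even and $p \in F_{2,kd}$ is positive definite, then
$p = \phi^k+\chi^2U$ for some good triple $(\phi,\chi,U)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the semialgebraic set of nonzero $\phi \in F_{2,d}$ such that
$\phi$ has a real zero, $p-\phi^k \ge 0$, and $p-\phi^k$ has at least $d$
distinct real zeros. (Zeros are taken in the projective line.)

Given $\xi \in \rr$, maximize $g(\xi,1)$ over the compact set of
$g \in F_{2,d-1}$ for which $(x-\xi y)^kg^k \le p$. The maximum is positive.
Suppose that equality held at fewer than $d$ points for a maximizing $g$. None
of these points is $(\xi,1)$, so some $g_1 \in F_{2,d-1}$ equals $-g$ at each
of them and has $g_1(\xi,1) = 1$. For small $t>0$, $g+tg_1$ would still satisfy
the inequality, contradicting maximality. Thus $(x-\xi y)g \in \Sigma$. Since
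$\xi$ is arbitrary, $\Sigma$ is infinite.

We claim that for some $\phi \in \Sigma$, all real zeros of $p-\phi^k$ are
exactly double. Suppose not. An infinite semialgebraic set contains a smooth
arc, and semialgebraic choices along an arc are piecewise smooth \cite{BCR}. So
we obtain a smooth family $\phi_t \in \Sigma$ with $\dot\phi_t \neq 0$, and
distinct zeros $\xi_1(t),\dots,\xi_d(t)$ of $G_t = p-\phi_t^k$, varying
smoothly in some affine chart, with
\begin{equation*}
G_t(\xi_i) = G_t'(\xi_i) = 0 \quad (1 \le i \le d), \qquad G_t''(\xi_1) = 0.
\end{equation*}
Differentiating in $t$ shows that $\dot G_t = -k\phi_t^{k-1}\dot\phi_t$
vanishes at each $\xi_i$, and doubly at $\xi_1$. But
$\phi_t(\xi_i)^k = p(\xi_i) \neq 0$, so $\dot\phi_t$ has $d+1$ zeros, which is
impossible.

For $\phi$ as in the claim, let $\chi$ vanish at $d$ of the real zeros of
$p-\phi^k$. Then $U = (p-\phi^k)/\chi^2$ is nonnegative, and neither $U$ nor
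$\phi$ vanishes at a zero of $\chi$.
\end{proof}

\begin{theorem}\label{T:binary}
Every $p \in F_{2,kd}$ has a representation of length $k$. If $k=2s$, the badge
may be taken to be $(s,s)$ when $p$ is indefinite, and to be $(s,s)$ or
$(s+1,s-1)$ when $p \ge 0$.
\end{theorem}

\begin{proof}
Suppose first that $k=2$. If $p$ has a real zero or $d$ is even, then $p$ is a
product of two forms in $F_{2,d}$, and hence a difference of two squares.
Otherwise $p$ is definite, and $\pm p$ is a sum of two squares.

Let $k \ge 3$ and $p \neq 0$. We use induction on $d$, the case $d=0$ being
trivial. If $p$ has a complex zero of multiplicity at least $k$, then
$p = g^kp_1$ for a real $g$ of degree one or two, and we multiply a
representation of $p_1$ by $g^k$. So assume that all multiplicities are less
than $k$. Then $p$ has more than $d$ distinct zeros, and after a linear change
of variables they are all finite. Call a real zero {\it odd} or {\it even}
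according to its multiplicity. Whenever Lemma \ref{L:comb} applies to $p$ or to
$-p$, Lemma \ref{L:good} gives a representation of $p$ of length $k$, with
badge $(s,s)$ if $k=2s$.

Suppose $k$ is even. At an even zero $x_j$, the sign of $\kappa_j$ is the sign
of $p$ nearby, no matter which other zeros are selected. Give $e_j=2$ to the
even zeros near which $p \le 0$, and $e_j=1$ to all other zeros. Each real zero
then satisfies (1) or (2) of Lemma \ref{L:comb}. The real zeros and the
conjugate pairs contribute $1$ or $2$ apiece to $\sum e_j$, and the total
exceeds $d$. If $p$ has a real zero, then, replacing $p$ by $-p$ if necessary,
some contribution is $1$, and so a subset of the contributions has sum $d$. Such
a subset also exists if $p$ has no real zero and $d$ is even. In the remaining
case $p$ is definite, and we apply Lemmas \ref{L:snake} and \ref{L:good} to
$\pm p$.

Suppose $k$ is odd, and let $l$ be the number of odd zeros, so that
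$l \equiv d \pmod 2$. If $l \ge d$, select $d$ consecutive odd zeros, each with
$e_j=1$. If $l<d$, select all the odd zeros, with $e_j=1$, together with
$(d-l)/2$ further items, each of which is a conjugate pair or an even zero with
$e_j=2$. Enough items exist, because more than $d-l$ zeros remain. In either
case, $p/\phi_0^k$ has even order at every point of an interval containing the
selected real zeros. Thus the $\kappa_j$'s at these zeros have the same sign,
and Lemma \ref{L:comb} applies to $p$ or to $-p$.
\end{proof}

\section{Four squares}

The remaining case is $(n,k) = (3,2)$. Over $\cc$, every ternary form of even
degree is a $2 \times 2$ determinant; see \cite{CCG} and \cite[\S 6]{BS}. The
proof in \cite{BS} multiplies linear matrices, one for each pair of zeros of a
binary form, and so yields real matrices when those zeros are real. To
accommodate non-real zeros, we need larger blocks.

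Let $S = \cc[x,y,z]$ and $P = (0,0,1)$. We say that a $2 \times 2$ matrix $M$
with entries in $S_d$, $d \ge 1$, is {\it full} if the ideal of its entries
contains $S_{2d}$. Equivalently, the derivative of the determinant is onto at
$M$. A full matrix does not vanish at any point of the projective plane.

\begin{lemma}\label{L:prod}
Suppose $M_1$ and $M_2$ are full, and their determinants $D_1$ and $D_2$ are
nonzero coprime forms in $x,y$. If $M_1(P)M_2(P) \neq 0$, then $M_1M_2$ is
full.
\end{lemma}

\begin{proof}
Let $M_1,M_2$ have degrees $d,e$, let $\mathcal M$ be the graded module of all
$2 \times 2$ matrices over $S$, and define $T: \mathcal M \to S$ by
$T(X) = \tr(XM_1M_2)$. The image of $T$ is the ideal $I$ of the entries of
$M_1M_2$. We have
\begin{equation*}
T(X\adj M_1) = D_1\tr(XM_2), \qquad T((\adj M_2)X) = D_2\tr(XM_1).
\end{equation*}
Since $M_1$ and $M_2$ are full, $I$ contains $(D_1,D_2)$ in degree $2d+2e$.
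Moreover, $T$ induces a map of degree $d+e$,
\begin{equation*}
\bar T: E \to S/(D_1,D_2), \qquad
E = \mathcal M/(\mathcal M\adj M_1 + (\adj M_2)\mathcal M),
\end{equation*}
and it suffices to show that $\bar T$ maps $E_{d+e}$ onto the part of degree
$2d+2e$.

The module $E' = \mathcal M/\mathcal M\adj M_1$ is annihilated by $D_1$ and has
a free resolution of length one. It is therefore Cohen--Macaulay of dimension
two, and its associated primes are generated by factors of $D_1$. So $D_2$ is
not a zero divisor on $E'$, and left multiplication by $\adj M_2$ is injective
on $E'$. It follows that $E$ has positive depth and Hilbert series
$4(1-t^d)(1-t^e)/(1-t)^3$. Hence $\dim E_j = 4de$ for $j \ge d+e$. The ring
$S/(D_1,D_2)$ also has dimension $4de$ in each degree $j \ge 2d+2e$.

At any point other than $P$, one of $M_1,M_2$ is invertible and the other is
nonzero. Thus $I$ has no zeros, and $\bar T$ is onto in large degrees, hence
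bijective there. Its kernel then has finite length, and so is zero, because $E$
has positive depth. Comparing dimensions completes the proof.
\end{proof}

The hypothesis at $P$ can always be arranged by replacing $M_2$ by $gM_2$ for a
suitable $g \in SL_2(\rr)$. This changes neither fullness nor the determinant.

\begin{lemma}\label{L:cone}
Let $B \in F_{2,2d}$ be squarefree, $d \ge 1$. If $B$ has a real zero or $d$ is
even, then $B$ is the determinant of a real full matrix. Otherwise, $B$ or $-B$
is the determinant of a Hermitian full matrix.
\end{lemma}

\begin{proof}
Consider the matrices
\begin{equation*}
\begin{pmatrix} x & z \\ 0 & y \end{pmatrix}, \qquad
\begin{pmatrix} z^2+\al & xz+\be \\ xz-\be & x^2 \end{pmatrix}, \qquad
H = \begin{pmatrix} z & x+iy \\ x-iy & 0 \end{pmatrix},
\end{equation*}
where $\al \in F_{2,2}$ and $\be = y^2+bxy$, $b \in \rr$. Their determinants
are $xy$, $\be^2+\al x^2$ and $-(x^2+y^2)$. The first and third are clearly
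full. The ideal of the second contains $x^2$, $xz$ and $xy^2$, hence $xS_2$,
and modulo $x$ it is $(y^2,z^2)$. It thus contains $S_3$, and this matrix is
full too. Every nonzero real binary quartic can be put in the form
$\be^2+\al x^2$ by a real change of variables and a scaling. So every such
quartic, and every indefinite real binary quadratic, is the determinant of a
real full matrix.

If $B$ has a real zero or $d$ is even, then $B$ is a product of pairwise
coprime real quartics and at most one indefinite quadratic, and we apply Lemma
\ref{L:prod} repeatedly.

Otherwise, after a real change of variables, $\pm B = -(x^2+y^2)C\bar C$, where
$C \in \cc[x,y]$ has even degree $d-1$ and the three factors are pairwise
coprime. If $d=1$, we may take $C=1$ and use $H$. If $d>1$, then Lemma
\ref{L:prod}, applied to complex transforms of the first matrix, gives a full
matrix $G$ with $\det G = C$. We may assume that the first row of $G(P)$ is
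nonzero. Let $G^*$ be the conjugate transpose of $G$. Neither $HG$ nor $G^*HG$
vanishes at $P$, so two applications of Lemma \ref{L:prod} show that the
Hermitian matrix $G^*HG$ is full. Its determinant is $\pm B$.
\end{proof}

\begin{theorem}\label{T:four}
Every $p \in F_{3,2d}$ is a signed sum of four squares of forms in $F_{3,d}$.
If $p$ is indefinite, the badge may be taken to be $(2,2)$.
\end{theorem}

\begin{proof}
After removing a real square factor, we may assume that $p$ is squarefree and
$d \ge 1$. The restriction of $p$ to a general real line is squarefree. If $p$
is indefinite, this restriction has a real zero for a nonempty open set of
lines, and we use one of these. Choose coordinates so that the restriction is
$B(x,y) = p(x,y,0)$.

By Lemma \ref{L:cone}, and replacing $p$ by $-p$ if necessary, $B = \det M$,
where $M$ is full and is either real or Hermitian. The real matrices and the
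Hermitian matrices are both real forms of the space of complex matrices with
entries in $S_d$. So the determinant, restricted to the one containing $M$, is
a map to $F_{3,2d}$ whose derivative at $M$ is onto. Its image contains a
neighborhood of $B$, and hence contains $p(x,y,tz)$ for small $t \neq 0$.
Replacing $z$ by $z/t$, we see that $p$ is in the image as well. Finally, the
determinant is a quadratic form of signature $(2,2)$ on real matrices, and of
signature $(1,3)$ on Hermitian matrices.
\end{proof}

The Hermitian case cannot be avoided. Two real ternary forms of odd degree have
a common real zero, so if $d$ is odd, a definite form has no representation
with badge $(2,2)$.

\begin{corollary}\label{C:main}
For all $n,k \ge 2$ and $d \ge 1$, we have $w_k(n,kd) \le k^{n-1}$. If
$d \ge \binom n2(k-1)k^{n-2}$, then equality holds, and the forms with a
shorter representation lie in a proper algebraic subset of $F_{n,kd}$.
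\end{corollary}

\begin{proof}
The inequality is the union of Theorems \ref{T:many}, \ref{T:binary} and
\ref{T:four}. The forms with a representation of length $r$ make up a
semialgebraic set of dimension at most $r\dim F_{n,d}$. For $d$ in the stated
range,
\begin{equation*}
\frac{\dim F_{n,kd}}{\dim F_{n,d}}
= k^{n-1}\prod_{j=1}^{n-1}\Bigl(1-\frac{(k-1)j}{k(d+j)}\Bigr)
\ge k^{n-1} - \frac{\binom n2(k-1)k^{n-2}}{d+1} > k^{n-1}-1.
\qedhere
\end{equation*}
\end{proof}

In particular, there is only one typical real rank in this range, and the
maximal real rank equals the generic complex rank.

\section{Open Questions}

What is $w_k(n,kd)$ for small $d$? For binary forms, it equals $k$ when $d=1$
and when $d \ge k-1$; is it ever smaller in between, and is it ever larger than
its complex counterpart? Theorem \ref{T:many} gives one badge of length
$k^{n-1}$ which serves for every form. Which other badges have this property?
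When $s \ge 2$ and $d \ge 2$, does every definite binary form of degree $2sd$
have a representation with badge $(s,s)$? By Tarski's principle, our theorems
hold over every real closed field. What is the correct bound over $\mathbb Q$,
if rational coefficients are allowed in place of the signs in \eqref{E:rep}?

\end{document}
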